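\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Wiegold's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a simple proof, the same for all primes, of Wiegold's conjecture \cite[4.69]{K}, which was first proved by Skutin \cite{S}. An element $x$ of a finite $p$-group has \emph{breadth} $b(x)$ if it has exactly $p^{b(x)}$ conjugates. The statement is as follows.

\begin{theorem}\label{main}
If $n\geq 0$ is an integer and $G$ is a finite $p$-group with $|G'|>p^{n(n-1)/2}$, then the elements $x$ with $b(x)\geq n$ generate $G$.
\end{theorem}

The existence of one such element is an earlier theorem of Vaughan-Lee \cite{V}. Skutin's proof, like that of its Lie algebra analogue \cite{SL}, descends to a maximal subgroup $C$. If $C'\neq G'$, the breadth drops outside an exceptional subgroup of $C$, and this second subgroup has to be carried through the induction. For odd $p$ this costs little. For $p=2$ it leads to an auxiliary theorem with two parameters \cite[Theorem 2.1]{S}, whose proof has three cases, according to the index of the exceptional subgroup, and a separate argument for breadth one.

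We choose $C$ so that there is no exceptional subgroup, and run the induction on Theorem \ref{main} itself. Suppose that a maximal subgroup $H$ contains all elements of large breadth. If $H'\neq G'$, we take $C\neq H$ containing the preimage of the centre of $G/H'$, and then the breadth drops at \emph{every} element of $C\setminus H$. If $H'=G'$, a count modulo $p$ gives a second maximal subgroup $C$ with $C'=G'$.

The same choice of $C$ also yields a stronger statement.

\begin{theorem}\label{cover}
Let $G$ and $n$ be as in Theorem \ref{main}. If $H_1,\dots,H_{p-1}$ are proper subgroups of $G$ and $K$ is a subgroup of index at least $p^2$, then some element outside $H_1\cup\dots\cup H_{p-1}\cup K$ has breadth at least $n$.
\end{theorem}

This is \cite[Theorem 2.3]{S}. It includes the other covering results of that paper: Theorem 1.3 there is the case $p=2$, and Theorems 1.2 and 2.2 there follow on taking $K=1$.

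\section{Proofs of Theorems \ref{main} and \ref{cover}}

All groups below are finite $p$-groups. For an element $c$ of a subgroup $C\leq G$, we write $b_C(c)$ for its breadth in $C$ and $b(c)$ for its breadth in $G$, so that $b_C(c)\leq b(c)$.

The maximal subgroups of a group $P$ are normal of index $p$, and correspond to the hyperplanes of $P/\Phi(P)\cong\mathbb F_p^{\,r}$, where $r\geq 2$ unless $P$ is cyclic. Counting hyperplanes gives two facts.
\begin{itemize}
\item[(M1)] If $P\neq 1$, the number of its maximal subgroups is $1$ modulo $p$.
\item[(M2)] If $P$ is not cyclic, the number of its maximal subgroups that miss a given element is divisible by $p$ (it is $0$ or $p^{r-1}$).
\end{itemize}
Recall also that $P/Z(P)$ is not cyclic when $P$ is non-abelian.

We begin with three lemmas, of which the first is classical.

\begin{lemma}\label{abelian}
Let $A$ be an abelian maximal subgroup of a non-abelian group $P$, and let $g\in P\setminus A$. Then
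\[
Z(P)\leq A,\qquad C_P(g)=\langle g\rangle Z(P),\qquad |P'|=|A:Z(P)|=|P:C_P(g)|.
\]
\end{lemma}

\begin{proof}
A central element outside $A$ would make $P$ abelian, so $Z(P)\leq A$. Since $P=\langle g\rangle A$, we get $C_A(g)=Z(P)$, and hence $C_P(g)=\langle g\rangle Z(P)$ and $|P:C_P(g)|=|A:Z(P)|$. The map $a\mapsto[a,g]$ is an endomorphism of $A$ with kernel $Z(P)$. Its image is normalized by $A$ and $g$, and $P$ is abelian modulo this image. So the image is $P'$.
\end{proof}

It follows that for every maximal subgroup $C$ of a group $G$,
\begin{equation}\label{step}
|G':C'|\leq p^{b(g)}\qquad\text{for all } g\in G\setminus C.
\end{equation}
Indeed, if $C'\neq G'$, apply the lemma to $P=G/C'$ and $A=C/C'$, and note that class sizes do not grow in a quotient.

\begin{lemma}\label{count}
Let $x$ be an element of a non-cyclic group $G$. The number of maximal subgroups $C$ with $x\notin C$ and $C'=G'$ is divisible by $p$.
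\end{lemma}

\begin{proof}
By (M2), it suffices to prove this with $C'\neq G'$ in place of $C'=G'$. We count the pairs $(C,N)$ in which $C$ is a maximal subgroup missing $x$, and $N$ is a normal subgroup of $G$ with $C'\leq N\leq G'$ and $|G':N|=p$. Only subgroups $C$ with $C'\neq G'$ can occur.

Fix such a $C$. A subgroup of index $p$ in $G'$ is normal in $G$ exactly when it contains $[G',G]$. So the partners $N$ of $C$ correspond to the maximal subgroups of $G'/C'[G',G]$. This group is non-trivial, as $G/C'$ is nilpotent and non-abelian. By (M1), the number of partners of $C$ is $1$ modulo $p$.

Now fix an $N$ that occurs in a pair. The group $P=G/N$ has an abelian maximal subgroup and $|P'|=p$, so $|P:Z(P)|=p^2$ by Lemma \ref{abelian}. Hence a maximal subgroup of $P$ is abelian exactly when it contains $Z(P)$. So the partners $C$ of $N$ correspond to the maximal subgroups of $P/Z(P)$ that miss the image of $x$. By (M2), their number is $0$ modulo $p$.

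Comparing the two counts proves the lemma.
\end{proof}

\begin{lemma}\label{choice}
Let $H$ be a maximal subgroup of a non-cyclic group $G$, and let $x\in G\setminus H$. There are at least $p$ maximal subgroups $C$ (counting $H$ itself) that miss $x$ and satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $C'=G'$;
\item[(b)] $b_C(c)=b(c)-1$ for all $c\in C\setminus H$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H'=G'$, the number in Lemma \ref{count} is non-zero, so it is at least $p$.

If $H'\neq G'$, put $Z/H'=Z(G/H')$ and apply Lemma \ref{abelian} to $G/H'$. It shows that $Z\leq H$ and that $C_G(c)\leq\langle c\rangle Z$ for all $c\notin H$. Thus $H$ contains $Z$ and misses $x$, and by (M2) for $G/Z$ at least $p$ maximal subgroups $C$ do so. For any such $C$ and any $c\in C\setminus H$ we have $C_G(c)\leq\langle c\rangle Z\leq C$, which gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

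Let $H$ be a proper subgroup of $G$ such that $b(g)<n$ for all $g\notin H$; in particular, $n\geq 1$. We show that $\log_p|G'|\leq\binom n2$, by induction on $|G|$ for all $n$ at once. We may suppose that $G$ is non-abelian and, after enlarging $H$, that $H$ is maximal. Lemma \ref{choice} gives a maximal subgroup $C\neq H$ satisfying (a) or (b). We apply the induction hypothesis to $C$ and its proper subgroup $C\cap H$.

In case (a), we have $b_C(c)<n$ on $C\setminus H$, so $\log_p|G'|=\log_p|C'|\leq\binom n2$.

In case (b), we have $b_C(c)<n-1$ on $C\setminus H$, so $\log_p|C'|\leq\binom{n-1}2$. No group is a union of two proper subgroups, so there is an element $g\notin C\cup H$. By \eqref{step},
\[
\log_p|G'|\leq\log_p|C'|+b(g)\leq\binom{n-1}2+(n-1)=\binom n2 .
\]
This completes the induction. \qed

\subsection{Proof of Theorem \ref{cover}}

Put $U=H_1\cup\dots\cup H_{p-1}\cup K$ and suppose that $b(g)<n$ for all $g\notin U$. Again we show by induction on $|G|$ that $\log_p|G'|\leq\binom n2$, and we may suppose that $G$ is non-abelian and that each $H_i$ is maximal.

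If $K\not\leq H_1$, choose $x\in K\setminus H_1$. Otherwise replace $K$ by the trivial subgroup, which does not change $U$, and choose any $x\notin H_1$. Lemma \ref{choice}, with $H=H_1$, gives a maximal subgroup $C$ that misses $x$, satisfies (a) or (b), and differs from $H_1,\dots,H_{p-1}$. Each $C\cap H_i$ is proper in $C$. Also $|C:C\cap K|\geq p^2$: for the first choice of $x$ we have $CK=G$, so the index is $|G:K|$, and for the second the index is $|C|$, while $|G|\geq p^3$.

The induction hypothesis therefore applies to $C$ and these intersections. In case (a) it finishes the proof. In case (b), note that a subgroup of index $m$ in $G$ contains at most a fraction $1/m$ of $G\setminus C$. Since $(p-1)/p+1/p^2<1$, there is an element $g\notin C\cup U$, and $0\leq b(g)\leq n-1$. As $b_C(c)<n-1$ on $C\setminus U$, induction gives $\log_p|C'|\leq\binom{n-1}2$, and \eqref{step} gives $\log_p|G'|\leq\binom n2$. \qed

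\section{Acknowledgements}

Both theorems are due to Skutin \cite{S}. From his paper we also take the descent through maximal subgroups, the inequality \eqref{step} (his Lemma 2.1, reproved above), and the idea of detecting a drop in breadth by the centre of a quotient; he uses $G/C'$ where we use $G/H'$. For Lemma \ref{abelian}, compare \cite[Lemma 12.12]{I}. Counting pairs of subgroups modulo $p$ is a standard device in the theory of $p$-groups, and the description of the abelian maximal subgroups used in the proof of Lemma \ref{count} is well known. What this note adds is the congruence of Lemma \ref{count}, which we have not seen elsewhere, and the choice of $C$ in Lemma \ref{choice}.

\begin{thebibliography}{9}

\bibitem{I} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{K} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

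\bibitem{S} A.~Skutin, \emph{Proof of a conjecture of Wiegold}, J. Algebra \textbf{526} (2019), 1--5. Statements are numbered as in arXiv:1804.01745.

\bibitem{SL} A.~Skutin, \emph{Proof of a conjecture of Wiegold for nilpotent Lie algebras}, Sb. Math. \textbf{211} (2020), no.~12, 1795--1800; arXiv:1901.09540.

\bibitem{V} M.~R.~Vaughan-Lee, \emph{Breadth and commutator subgroups of $p$-groups}, J. Algebra \textbf{32} (1974), 278--285.

\end{thebibliography}

\end{document}
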